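\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mtc}[1]{\mathcal{#1}}
\newcommand{\ove}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\title[Pluri-anticanonical curves and K-stability]{Moduli of Pluri-anticanonical Curves on del Pezzo Surfaces and K-stability}
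\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao studied wall crossing for the K-moduli of pairs $(X,cD)$, where $X$ is a quintic del Pezzo surface and $D\in|-2K_X|$. We determine all the walls for $D\in|-mK_X|$, for every $m\geq2$ and for del Pezzo surfaces of every degree. They are given by a two-sided inequality on polygons, together with seventeen explicit series in degree at most four. In the quintic case, the surfaces that occur are exactly those whose local indices are at most $m$. In that case we also decide which walls are divisorial, and we compute the rank of the class group of the last K-moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve on a del Pezzo surface can be degenerated together with the surface, and K-stability then gives compact moduli spaces which depend on the weight of the curve. Fix integers $1\leq d\leq 9$ and $m\geq2$, and a rational number $0<c<\frac1m$. Let $\mtc{M}^K_{d,m}(c)$ be the stack of K-semistable pairs $(X,cD)$ which are $\mb{Q}$-Gorenstein limits of smooth del Pezzo surfaces of degree $d$ with a smooth curve in $|-mK|$, and let $\ove{M}^K_{d,m}(c)$ be its good moduli space. Ascher, DeVleming and Liu \cite{ADL24} proved that the stack changes at only finitely many values of $c$, called \emph{walls}. The general theory does not locate these values.

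For $(d,m)=(5,2)$ one obtains birational models of the moduli space of genus six curves. This case is the subject of Zhao's paper \cite{Zha22}, continued in \cite{Zha23}. Its main results are a list of surfaces, a list of walls, and a description of three divisorial contractions, at $c=\frac1{17},\frac{11}{52},\frac14$. Walls have also been computed for anticanonical curves \cite{MPZ24}, for plane curves of degree at most six \cite{ADL24}, for bi-anticanonical curves in degree eight \cite{ADL21,PSW23}, and for $(3,3)$-curves on a quadric \cite{ADLLZ26}. In all these lists the curve has class at most $-2K$.

In this paper we solve the problem for all $m$ and all $d$. We begin with the surfaces. By a \emph{T-del Pezzo surface} we mean a normal projective surface with ample anticanonical class and at worst T-singularities (cf. Section \ref{sec:T}).

\begin{theorem}\label{thm:surfaces}
Assume that $(d,m)\neq(1,2)$. For a T-del Pezzo surface $X$ of degree $d$, the following are equivalent:
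\begin{enumerate}[\rm(a)]
\item $X$ underlies a pair in $\mtc{M}^K_{d,m}(c)$ for some $0<c<\frac1m$;
\item every point of $X$ has Gorenstein index at most $m$;
\item the pair $(X,\frac1mD)$ is klt for a general $D\in|-mK_X|$.
\end{enumerate}
\end{theorem}

The walls are best expressed in the variable
\[
s=\frac1c-m\in(0,\infty).
\]
A \emph{T-polygon} of degree $d$ is the anticanonical moment polygon $Q\subseteq\mb{R}^2$ of a toric T-del Pezzo surface $X_Q$ of degree $d$. Explicitly, $Q$ has area $d/2$, its edges lie on lines $\{v=-1\}$ for primitive integral linear forms $v$, and at each vertex the two forms $v,v'$ satisfy
\begin{equation}\label{eq:type}
|\det(v,v')|=en^2,\qquad v-v'=en\cdot(\text{a primitive vector})
\end{equation}
for some positive integers $n,e$. We call $(n,e)$ the \emph{type} of the vertex. The polar duals of these polygons are classified in \cite{KNP17}: they form one mutation class for each of the ten families of smooth del Pezzo surfaces.

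\begin{defn}\label{def:datum}
Let $Q\subseteq\mb{R}^2_{x,y}$ be a T-polygon. Let $(\bar x,\bar y)$ be its barycenter, and let $\eta$ be the mean value of $\max(-y,0)$ on $Q$. If $Q$ has a vertex $u$ on the positive $x$-axis, of type $(n,e)\neq(1,1)$, such that $-u$ is not in the interior of $Q$, we put $e(Q)=e$. Otherwise we put $e(Q)=0$.

Suppose that $\bar y<0$. Let $k$ be a positive integer such that $\{x\in\mb{Z}:(x,k)\in mQ\}$ is non-empty, with minimum $x_-$ and maximum $x_+$, and put $s=k/|\bar y|$. We call $(Q,k)$ a \emph{wall datum} with \emph{value} $s$ if
\begin{equation}\label{eq:main}
x_-\ \leq\ -s\bar x\ \leq\ x_++s\,e(Q)\,\eta .
\end{equation}
\end{defn}

\begin{theorem}[Wall crossings for K-moduli]\label{thm:walls}
Let $1\leq d\leq9$, $m\geq2$ and $s>0$. The number $c=\frac1{m+s}$ is a wall of $\mtc{M}^K_{d,m}$ if and only if one of the following holds:
\begin{enumerate}[\rm(1)]
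\item $s$ is the value of a wall datum $(Q,k)$ with $Q$ of degree $d$;
\item $d\leq4$ and $s=(m-j)/\gamma$, where $\gamma$ is an entry in row $d$ of Table \ref{tab:DE}, and $0\leq j<m$ is an integer with $\sum_{i=1}^3\lfloor j/n_i\rfloor\geq j$ for the triple $(n_1,n_2,n_3)$ above $\gamma$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
&$D_4$&$D_5$&$D_6$&$D_7$&$D_8$&$E_6$&$E_7$&$E_8$\\
$d$&$(2,2,2)$&$(2,2,3)$&$(2,2,4)$&$(2,2,5)$&$(2,2,6)$&$(2,3,3)$&$(2,3,4)$&$(2,3,5)$\\ \hline
$4$&$1$&$5/3$&&&&&&\\ \hline
$3$&$2/3$&$10/9$&&&&$2$&&\\ \hline
$2$&$1/3$&$2/3$&$1$&&&$4/3$&$7/3$&\\ \hline
$1$&&$1/6$&$1/3$&$1/2$&$2/3$&$2/3$&$4/3$&$8/3$\\ \hline
\end{tabular}
\medskip
\caption{The constants $\gamma$}\label{tab:DE}
\end{table}

For given $d$ and $m$, condition (1) is a finite computation with explicit bounds (cf. Proposition \ref{prop:finite}). The polygons also describe the birational geometry of the wall crossings. For a wall datum put
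\[
\nu(Q,k)=\#\big(mQ\cap\mb{Z}^2\cap\{y>k\}\big)-\#\big(Q\cap\mb{Z}^2\cap\{y>0\}\big)+\sum e,
\]
where the sum runs over the vertices of $Q$ with $y>0$, and $(n,e)$ is the type of the vertex. Let $N_n$ be the number of \emph{marked chains} of index $n$; these are certain pairs of integer sequences (cf. Definition \ref{def:chain}). Let $\Sigma_5$ be the smooth quintic del Pezzo surface.

\begin{theorem}[The quintic case]\label{thm:quintic}
Let $m\geq2$ and $0<\varepsilon\ll1$.
\begin{enumerate}[\rm(1)]
\item The first wall of $\mtc{M}^K_{5,m}$ is $\frac2{17m}$. Before it, $\ove{M}^K_{5,m}(c)\simeq|-mK_{\Sigma_5}|/\mathfrak{S}_5$.
\item At each wall $c=\frac1{m+s}$, the map $\ove{M}^K_{5,m}(c+\varepsilon)\dashrightarrow\ove{M}^K_{5,m}(c-\varepsilon)$ is a birational contraction. It contracts a divisor if and only if some wall datum of degree $5$ and value $s$ has $\nu(Q,k)=1$. We then call the wall \emph{divisorial}.
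\item The class group of $\ove{M}^K_{5,m}(\frac1m-\varepsilon)$ has rank $2+N_2+\cdots+N_m\geq m+2$. For $m=2,3,4,5,6$ the rank is $4,6,7,11,12$.
\item Each non-zero number among
\[
\frac{15m}2,\qquad\frac{30}{11}\Big\lfloor\frac m2\Big\rfloor,\qquad2\Big\lfloor\frac m2\Big\rfloor,\qquad\frac{45}{22}\Big\lfloor\frac m3\Big\rfloor,\qquad\frac98\Big\lfloor\frac m3\Big\rfloor
\]
is the value $s$ of a divisorial wall, and there are no others for $m\leq3$. In particular, the divisorial walls for $m=3$ are $c=\frac2{51},\frac{11}{63},\frac{22}{111},\frac15,\frac8{33}$.
\end{enumerate}
\end{theorem}

For $m=2$ we recover the three divisorial walls of \cite{Zha22}. Our results also show that the lists of surfaces and of walls in the arXiv version of that paper are incomplete. For instance, $c=\frac{19}{44}$ is a wall (cf. Remark \ref{rem:compare}). We do not use those lists.

Let us explain the method. As in \cite{ADL24,Zha22,PSW23}, walls are detected by K-semistable pairs with a $\mb{G}_m$-action. Those papers first list the possible surfaces and then examine them one at a time, which is not possible uniformly in $m$. Instead, we use the fact that a pair with a $\mb{G}_m$-action and vanishing Futaki invariant is K-semistable exactly when a weighted set of points on $\mb{P}^1$ is semistable. This is a logarithmic form of the criterion of Ilten and S\"u\ss\ \cite{IS17}; see also \cite[Theorem 1.31]{ACC23}. We then separate two cases according to the number of multiple fibers of the quotient map to $\mb{P}^1$. If there are at most two, the deformations of Ilten \cite{Ilt12} join the surface to a toric one, and semistability reduces to \eqref{eq:main}. If there are three, the points are always stable, and Prokhorov's theorem on $1$-complements \cite{Pro15} leaves a short list of surfaces. Related classifications of surfaces can be found in \cite{HP10,CP21,HHS23}. Our marked chains are a variant, suited to counting families in degree five, of the markings of Urz\'ua and Z\'u\~niga \cite{UZ25}.

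\medskip
\textbf{The organization of the paper}

Section 2 collects the facts we need on K-moduli, T-singularities and torus actions. Section 3 proves Theorem \ref{thm:surfaces}. Section 4 gives the stability criterion for pairs with a $\mb{G}_m$-action. Sections 5 and 6 treat the two kinds of walls and prove Theorem \ref{thm:walls}. Section 7 returns to quintic surfaces and proves Theorem \ref{thm:quintic}.

\section{Preliminaries}

\begin{convention}
The ground field is $\mb{C}$. The numbers $c$ and $s$ are always related by $c=\frac1{m+s}$. We write $y_+=\max(y,0)$.
\end{convention}

\subsection{Del Pezzo surfaces with T-singularities}\label{sec:T}

The klt surface singularities with a $\mb{Q}$-Gorenstein smoothing are called \emph{T-singularities}. By \cite[Proposition 3.10]{KSB88}, they are the Du Val singularities and the cyclic quotients $\frac1{en^2}(1,ena-1)$ with $\gcd(a,n)=1$. Such a cyclic quotient has Gorenstein index $n$, and we say that it has \emph{type} $(n,e)$. It is the toric singularity of a cone whose primitive generators satisfy \eqref{eq:type}. Type $(1,1)$ is a smooth point, type $(1,e)$ is $A_{e-1}$, and type $(n,1)$ with $n\geq2$ is a \emph{Wahl singularity}. The versal $\mb{Q}$-Gorenstein deformation is
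\begin{equation}\label{eq:versal}
\Big\{z_1z_2=z_3^{en}+\sum_{i=1}^et_iz_3^{(e-i)n}\Big\}\Big/\boldsymbol{\mu}_n,
\end{equation}
where $t_1$ is omitted if $n=1$.

\begin{theorem}\label{thm:T}
Let $X$ be a T-del Pezzo surface of degree $d$.
\begin{enumerate}[\rm(1)]
\item \textup{(cf. \cite{HP10})} The $\mb{Q}$-Gorenstein deformation space of $X$ is smooth over the product of those of its singular points. For $j\geq0$ one has $h^0(-jK_X)=1+dj(j+1)/2$, and the higher cohomology vanishes.
\item \textup{(cf. \cite[Theorem 4.1]{Pro15})} There is a $B\in|-K_X|$ such that $(X,B)$ is log canonical.
\end{enumerate}
\end{theorem}

Thus T-del Pezzo surfaces of degree $d$ form a smooth stack $\mtc{S}_d$, in which the smooth surfaces are dense. The pairs $(X,D)$ with $D\in|-mK_X|$ form a projective bundle $\mtc{P}_{d,m}\to\mtc{S}_d$.

\subsection{K-stability of log Fano pairs}

Let $(X,D)\in\mtc{P}_{d,m}$. For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy with respect to $X$, and let $S(E)=\frac1d\int_0^\infty\vol(-K_X-tE)\,dt$. The $\beta$-invariant of $(X,cD)$, divided by $c$, is
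\begin{equation}\label{eq:beta}
\beta_s(E)=\big(mA(E)-\ord_ED\big)-s\big(S(E)-A(E)\big).
\end{equation}

\begin{theorem}[cf. \cite{Fuj19,Li17,BX19,Zhu21}]\label{thm:val}
The pair $(X,cD)$ is K-semistable (resp. K-stable) if and only if $\beta_s(E)\geq0$ (resp. $>0$) for all $E$. If $\mb{G}_m$ acts on the pair, then K-semistability can be tested on invariant divisors.
\end{theorem}

Note that these inequalities force $(X,cD)$ to be klt, also in the equivariant case.

\begin{lemma}\label{lem:interp}
Suppose that $(X,\frac1mD)$ is klt. Then $(X,cD)$ is K-stable for $c$ close to $\frac1m$. If it is K-semistable for some $c$, then it is K-stable for every coefficient in $(c,\frac1m)$.
\end{lemma}

\begin{proof}
The ratio $\beta_0/A$ has a positive lower bound by assumption, and $S/A$ is bounded above by \cite{BJ20}. Both claims follow, since $\beta_s$ is affine in $s$.
\end{proof}

\subsection{K-moduli of log Fano pairs}

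If $(X,cD)$ is a K-semistable limit of smooth pairs, then $X$ is a T-del Pezzo surface, and $D\sim-mK_X$ because linear equivalence specializes. Conversely, every pair in $\mtc{P}_{d,m}$ is smoothable. So $\mtc{M}^K_{d,m}(c)$ is the open substack of K-semistable pairs in $\mtc{P}_{d,m}$. It is smooth, and its good moduli space is normal and projective. For $d=8$ we take the components of $\mb{P}^1\times\mb{P}^1$ and of $\mb{F}_1$ together.

\begin{theorem}[{cf. \cite[Theorems 1.2 and 3.33]{ADL24}}]\label{thm:ADL}
There are finitely many walls, all rational, and there are open immersions $\mtc{M}^K_{d,m}(c\pm\varepsilon)\subseteq\mtc{M}^K_{d,m}(c)$ for $0<\varepsilon\ll1$. The stack $\mtc{M}^K_{d,m}(c)$ is covered by \'etale, stabilizer preserving charts $[U/G]$, where $U$ is affine and $G$ is the reductive automorphism group of a K-polystable pair. In each chart, $\mtc{M}^K_{d,m}(c\pm\varepsilon)$ is the GIT semistable locus for the CM line bundle with coefficient $c\pm\varepsilon$.
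\end{theorem}

By the Hilbert--Mumford criterion, a point of $U$ lies outside $\mtc{M}^K_{d,m}(c\pm\varepsilon)$ if and only if it has a limit in $U$ under a one-parameter subgroup whose Futaki invariant is negative for the coefficient $c\pm\varepsilon$.

\subsection{Surfaces with a torus action}\label{sec:Gm}

Let $X$ be a T-del Pezzo surface with a faithful $\mb{G}_m$-action. We recall the description of such surfaces by divisorial polytopes (cf. \cite{IS11,IS17} and \cite[Section 5.4]{ADHL15}), normalized for the class $-K_X$.

Write $\mb{C}(X)=\mb{C}(\mb{P}^1)(\chi)$ with $\chi$ of weight one. The invariant prime divisors over $X$ are the divisors $E=E_{p,\mu,b}$ given by
\[
\ord_E(g\chi^k)=\mu\ord_pg+bk,
\]
where $p\in\mb{P}^1$ and $(\mu,b)\in\mb{Z}^2$ is primitive with $\mu\geq0$. A section of $-jK_X$ of weight $k$ has the form $\sigma=\xi\cdot\chi^k(\chi\partial_\chi)^j$, where $\xi$ is a rational section of $T_{\mb{P}^1}^{\otimes j}$. If $z$ is a coordinate at $p$, then $z\partial_z\wedge\chi\partial_\chi$ has a simple zero along $E$. Hence the divisor $D_\sigma$ of $\sigma$ on $X$ satisfies
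\begin{equation}\label{eq:ord}
\ord_ED_\sigma-jA(E)=\mu(\ord_p\xi-j)+bk.
\end{equation}
Put
\[
\phi_p(y)=\max\Big\{1-\frac{1+by}{\mu}\ :\ \mu>0,\ E_{p,\mu,b}\text{ is a divisor on }X\Big\},\qquad w=2-\sum_p\phi_p.
\]
Almost all $\phi_p$ are zero. There is a compact interval $I$, with $0$ in its interior, such that the weights of $H^0(-jK_X)$ lie in $jI$, and for $k\in jI$ we have
\begin{equation}\label{eq:sections}
H^0(-jK_X)_k=\{\xi:\ \ord_p\xi\geq j\phi_p(k/j)\text{ for all }p\}.
\end{equation}
Each divisor in the definition of $\phi_p$ gives a linear piece of $\phi_p|_I$, and we call $\mu$ the \emph{multiplicity} of that piece. The function $w$ is concave and positive in the interior of $I$, and $d=2\int_Iw$. At each end of $I$, either $w=0$ or $y=\pm1$. Conversely, any data $(I,\phi_p)$ with these properties define a normal projective $\mb{G}_m$-surface with ample anticanonical class. Changing $\chi$ adds to the $\phi_p$ linear functions $a_py$, with $a_p\in\mb{Z}$ and $\sum a_p=0$.

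The surface is smooth outside the following fixed points. The toric descriptions are local and equivariant.
\begin{enumerate}[(F1)]
\item A break of $\phi_p$ inside $I$, between pieces $(\mu,b)$ and $(\mu',b')$, gives the toric singularity of the cone spanned by these two vectors.
\item An end $y=\pm1$ with $w>0$ gives a fixed curve. Its point over $p$ has the cone spanned by $(0,\mp1)$ and the last piece $(\mu,b)$ of $\phi_p$.
\item An end with $w=0$ gives a single fixed point. If at most two of the last pieces have multiplicity $>1$, then $w=\frac{1+by}\mu+\frac{1+b'y}{\mu'}$ near the end, where $\mu,\mu'$ are the two largest last multiplicities, and the cone is spanned by $(\mu,b)$ and $(-\mu',b')$. Otherwise the point is a non-cyclic quotient singularity, and the three branches of its resolution graph have these multiplicities as determinants.
\end{enumerate}
Such a point is Gorenstein if and only if $y$ and $\phi_p(y)$ are integers, where in (F3) this is required for all $p$.

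The break between a lower piece $(\mu,b)$ and an upper piece $(\mu',b')$ lies at
\begin{equation}\label{eq:break}
y=\frac{\mu-\mu'}{\Delta},\qquad\Delta=b\mu'-b'\mu>0,
\end{equation}
and the slope of $\phi_p$ jumps there by $\Delta/(\mu\mu')$. So the multiplicities decrease strictly as one moves away from $0$. Let $n_p$ be the largest one, so that $\phi_p(0)=1-1/n_p$. We say that $p$ gives a \emph{multiple fiber} if $n_p\geq2$. Since $w(0)>0$, there are at most three multiple fibers.

Let $e_p\geq0$ be the jump of the slope of $\phi_p$ at $0$. By \eqref{eq:type}, a break at $0$ is a T-singularity exactly when $e_p$ is an integer, and its type is then $(n_p,e_p)$. We say that $X$ has $e_p$ \emph{nodes} over $p$.

Given integers $e'_p\geq0$ with $\sum e'_p=\sum e_p$, we may \emph{move the nodes} by replacing $\phi_p$ with $\phi_p+(e'_p-e_p)y_+$. On each side of $0$ this amounts to a change of $\chi$. The result is therefore a T-del Pezzo surface with the same $I$, $w$ and $n_p$, and with the same singularities at all levels $y\neq0$. As the nodes move on $\mb{P}^1$, the spaces \eqref{eq:sections} keep their dimensions, and the surfaces form a connected equivariant $\mb{Q}$-Gorenstein family (cf. \cite{Ilt12}).

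\section{The sharp index bound}

In this section we prove Theorem \ref{thm:surfaces}. The upper bound combines the usual volume estimate (cf. \cite{Liu18}) with the fact that $mA(E)-\ord_ED$ is an integer.

\begin{prop}\label{prop:index}
Let $(X,cD)\in\mtc{M}^K_{d,m}(c)$, and let $x\in X$ have index $n\geq2$. There is a divisor $E$ over $x$ with
\begin{equation}\label{eq:SA}
A(E)=\frac1n,\qquad S(E)\geq\frac23\sqrt{d(n-1)}\,A(E).
\end{equation}
If $d(n-1)\geq3$, then $n\leq m$.
\end{prop}

\begin{proof}
We may assume that the cone of $x$ is spanned by $(-q,n)$ and $(en-q,n)$ with $0<q<n$. The vector $(0,1)$ defines a divisor $E$ with $A(E)=1/n$. The volume of the valuation $\ord_E$ is
\[
V=\frac nq+\frac n{en-q}\leq\frac{n^2}{q(n-q)}\leq\frac{n^2}{n-1}.
\]
Counting conditions at $x$ gives $\vol(-K_X-tE)\geq d-Vt^2$. Hence $S(E)\geq\frac23\sqrt{d/V}$, which gives \eqref{eq:SA}.

If $d(n-1)\geq3$, then $S(E)>A(E)$. By \eqref{eq:beta}, semistability forces $mA(E)-\ord_ED>0$. This number is an integer, because $mK_X+D\sim0$. It is at most $m/n$, so $n\leq m$.
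\end{proof}

For the converse we lift sections from log canonical centers.

\begin{lemma}\label{lem:lift}
Let $X$ be a T-del Pezzo surface, and let $B\in|-K_X|$ be such that $(X,B)$ is log canonical. If a point $x$ of index $n$ is an lc center of $(X,B)$, then some member of $|-nK_X|$ avoids $x$.
\end{lemma}

\begin{proof}
Take $N$ large and divisible, and a general $L\in|-NK_X|$ through $x$. For $0<\varepsilon\ll1$, put $\Theta=(1-\varepsilon)B+\frac1NL$. The non-klt locus of $(X,\Theta)$ is $\{x\}$, and $-(n+1)K_X-\Theta$ is ample. On a log resolution $\pi\colon Y\to X$, put
\[
\mtc{J}=\pi_*\mtc{O}_Y\big(K_Y+\lceil\pi^*(-(n+1)K_X-\Theta)\rceil\big)\subseteq\mtc{O}_X(-nK_X).
\]
A local section with divisor $D'$ lies in $\mtc{J}$ exactly when $\ord_FD'+A_{(X,\Theta)}(F)>0$ for all prime divisors $F$ on $Y$. So $\mtc{O}_X(-nK_X)/\mtc{J}$ is non-zero and supported at $x$. Kawamata--Viehweg vanishing gives $H^1(\mtc{J})=0$. Hence the class of a local generator at $x$ lifts to a global section.
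\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
The implication (c)$\Rightarrow$(a) is Lemma \ref{lem:interp}. If $n>m$, then $d(n-1)\geq dm\geq3$, so (a)$\Rightarrow$(b) follows from Proposition \ref{prop:index}.

Assume (b). Since $\frac1m<1$, Bertini's theorem on a log resolution of $|-mK_X|$ reduces (c) to the following claim: for each prime divisor $F$ over $X$, some $D\in|-mK_X|$ has $\ord_FD<mA(F)$.

Choose $B$ as in Theorem \ref{thm:T}(2). If $F$ is not an lc place of $(X,B)$, take $D=mB$. Suppose that $F$ is an lc place whose center contains a zero-dimensional lc center $x$, of index $n\leq m$. Take $D=D'+(m-n)B$, where $D'\in|-nK_X|$ avoids $x$. Then $\ord_FD=(m-n)A(F)$.

In the remaining case, $F$ is a component of $B$ which meets no other component. Since $B$ is connected, $F=B$. As $\dim|-K_X|\geq1$, we can take $D=mB'$ for another member $B'$ of $|-K_X|$.
\end{proof}

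\section{K-stability of pairs with a torus action}

Let $(X,D)\in\mtc{P}_{d,m}$ be a pair with a faithful $\mb{G}_m$-action, and keep the notation of Section \ref{sec:Gm}. The curve $D$ is defined by a section $\xi\cdot\chi^k(\chi\partial_\chi)^m$, and we call $k$ its \emph{weight}. For a function $f$ on $I$, put $\av f=\int_Ifw/\int_Iw$, and let $\bar y=\av y$. Define
\[
W_p=\ord_p\xi+s\av{\phi_p},\qquad H=\frac12\sum_pW_p=m+s-\frac s2\av w.
\]

\begin{prop}\label{prop:crit}
The pair $(X,cD)$ is K-semistable if and only if $k+s\bar y=0$ and $W_p\leq H$ for all $p\in\mb{P}^1$.
\end{prop}

\begin{proof}
On the space \eqref{eq:sections} of weight $k'$, the order of vanishing at $p$ takes consecutive integer values, each on a one-dimensional graded piece. Up to a bounded error, they run from $j\phi_p(y)$ to $j(\phi_p(y)+w(y))$, where $y=k'/j$. Averaging \eqref{eq:ord} over a compatible basis and letting $j\to\infty$, we get
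\[
S(E)-A(E)=\mu\big(\av{\phi_p}+\tfrac12\av w-1\big)+b\bar y
\]
for $E=E_{p,\mu,b}$. Together with \eqref{eq:beta} and \eqref{eq:ord}, this gives
\begin{equation}\label{eq:betaT}
\beta_s(E_{p,\mu,b})=\mu(H-W_p)-b(k+s\bar y).
\end{equation}
Now apply Theorem \ref{thm:val}.
\end{proof}

We call a K-semistable pair with a faithful $\mb{G}_m$-action \emph{critical} if $k\neq0$, or equivalently if $\bar y\neq0$.

\begin{corollary}\label{cor:wall}
The number $c$ is a wall if and only if there is a critical pair $(X,cD)$.
\end{corollary}

\begin{proof}
A critical pair is K-semistable only for $s=-k/\bar y$, so it gives a wall. Conversely, at a wall, Theorem \ref{thm:ADL} gives a K-semistable pair with a $\mb{G}_m$-action whose Futaki invariant is non-zero for a nearby coefficient. By \eqref{eq:betaT} with $\mu=0$, the Futaki invariant is proportional to $k+s\bar y$. So the pair is critical.
\end{proof}

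Suppose that $k+s\bar y=0$. Then \eqref{eq:sections} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
W_p\ \geq\ W_p^{\min}:=\lceil m\phi_p(k/m)\rceil+s\av{\phi_p}\ \geq\ (m+s)\phi_p(0)=(m+s)\Big(1-\frac1{n_p}\Big)\ \geq\ 0.
\end{equation}
In this case $W_p$ and $W_p^{\min}$ do not depend on the choice of $\chi$.

\begin{lemma}\label{lem:two}
Suppose that $k+s\bar y=0$, and that two points different from $p$ give multiple fibers. Then $W_p<H$.
\end{lemma}

\begin{proof}
By \eqref{eq:jensen}, we have $2H-W_p\geq m+s>H$.
\end{proof}

\section{Walls corresponding to singularities of type D and E}

In this section $X$ is a T-del Pezzo surface with a faithful $\mb{G}_m$-action and three multiple fibers. We number them so that $n_1\leq n_2\leq n_3$. Since $w(0)=\sum1/n_i-1$ is positive, the triple is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Correspondingly, $w(0)$ equals $\frac1n$, $\frac16$, $\frac1{12}$ or $\frac1{30}$.

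\subsection{Restrictions on singularities}

\begin{lemma}\label{lem:quarter}
Let $x\in X$ be a non-Gorenstein point, with cone spanned by $(\mu,b)$ and $(\mu',b')$ as in \textup{(F1)--(F3)}; here $\mu'$ may be zero or negative. Then $x$ is a $\frac14(1,1)$-singularity and $n_1=n_2=2$. Moreover, $\kappa=|\mu+\mu'|/4$ is a positive integer, and both $\kappa$ and $-\kappa$ are weights of $H^0(-K_X)$.
\end{lemma}

\begin{proof}
A non-zero vector field on $\mb{P}^1$ cannot vanish at three points, so $H^0(-K_X)_0=0$ by \eqref{eq:sections}. Write the germ at $x$ as $\mb{C}^2/\Gamma$, with toric coordinates $z_1,z_2$. A section of $-K_X$ is locally $f\,\partial_{z_1}\wedge\partial_{z_2}$, where $f/(z_1z_2)$ is $\Gamma$-invariant. The group $\Gamma$ acts freely off the origin and is not contained in $\SL_2$, so $f$ has no terms of degree at most one. The term $z_1z_2$ has weight zero, so it does not occur in any global section.

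By Theorem \ref{thm:T}(2), for some global section the curve $\{f=0\}$ is log canonical, hence nodal. Its equation must then contain both $z_1^2$ and $z_2^2$. So $\Gamma$ consists of scalars, and the only such non-Gorenstein T-singularity is $\frac14(1,1)$.

The monomial $z_1/z_2$ takes the values $1$ and $-1$ on the two generators of the cone, whose determinant is $4$. Its weight is therefore $\pm\kappa$. The weight components of our section which contain $z_1^2$ and $z_2^2$ have weights $\kappa$ and $-\kappa$, in some order, and $\kappa\neq0$. Their product is a non-zero element of $H^0(-2K_X)_0$. By \eqref{eq:sections} we get $\sum\lceil2-2/n_i\rceil\leq4$, so $n_1=n_2=2$.
\end{proof}

\begin{lemma}\label{lem:bottom}
After inverting the action if necessary, $I=[-1,y_1]$ with $y_1\geq1$, and $w=w(0)(1+y)$ on $[-1,0]$. On this interval, $\phi_i+\frac{1+y}{n_i}$ is affine with integer coefficients for $i=1,2,3$. The fixed point at $y=-1$ is the Du Val singularity of type $D$ or $E$ with triple $(n_1,n_2,n_3)$. In Lemma \ref{lem:quarter} one has $\kappa=1$.
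\end{lemma}

\begin{proof}
We have $[-1,1]\subseteq I$. Indeed, the ends of $I$ are integers if $X$ is Gorenstein, and Lemma \ref{lem:quarter} applies otherwise.

The one-sided derivatives of $w$ at $0$ are congruent modulo $\mb{Z}$ to $\sum b_i/n_i$, where $\gcd(b_i,n_i)=1$. For each of the four kinds of triples, such a number is a non-zero integer multiple of $w(0)$. By concavity we may assume, after inverting the action, that the left derivative is positive. It is then at least $w(0)$. Since $w(-1)\geq0$, concavity forces $w=w(0)(1+y)$ on $[-1,0]$.

Hence no $\phi_p$ breaks in $(-1,0)$, and the fixed point at $-1$ is non-cyclic by (F3). A non-cyclic T-singularity is Du Val, so $\phi_i(-1)\in\mb{Z}$. This gives the form of $\phi_i$. Finally, $-\kappa\in I$ gives $\kappa=1$.
\end{proof}

\subsection{The walls}

\begin{prop}\label{prop:DE}
With the normalization of Lemma \ref{lem:bottom}, either $\bar y=0$, or $\bar y$ is the entry of Table \ref{tab:DE} in row $d$ and column $(n_1,n_2,n_3)$. Every entry occurs.
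\end{prop}

\begin{proof}
If $X$ has a node, then $0\leq w(1)\leq2w(0)-1\leq0$. So $w=(1-|y|)/2$ and $\bar y=0$. Assume from now on that there are no nodes. Then only $\phi_1,\phi_2,\phi_3$ can break, and only at $y>0$.

Suppose that the first break of $\phi_i$ is Gorenstein and leads to multiplicity $\mu'$. Then $n_i$ divides $1+y$ by Lemma \ref{lem:bottom}, while $0<y\leq n_i-\mu'$ by \eqref{eq:break}. Hence $y=n_i-1$ and $\mu'=1$, and the slope jumps by $1/n_i$. A non-Gorenstein break has $\mu+\mu'=4$ and $\Delta=4$. So it goes from multiplicity $3$ to multiplicity $1$ at $y=\frac12$, and the slope jumps by $\frac43$. In both cases $\phi_i$ has no further break.

\emph{Case 1: $X$ is not Gorenstein.} The triple is $(2,2,n)$, and $\kappa=1$ leaves the following possibilities for a non-Gorenstein point.
\begin{itemize}
\item It is of kind (F1). Then $n=3$, the slope of $w$ becomes $-1$ at $y=\frac12$, and $y_1=1$.
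\item It is of kind (F2). Then $n=4$ and $y_1=1$, and there are no breaks.
\item It is of kind (F3). Then the two largest last multiplicities differ by $4$, so they are $(5,1)$ or $(6,2)$. Thus $\phi_3$ does not break. Either $n=5$, both $\phi_1$ and $\phi_2$ break, and $y_1=\frac32$; or $n=6$, exactly one of them breaks, and $y_1=2$.
\end{itemize}
In each case the region under the graph of $w$ is a triangle of area $\frac12$, with vertices over $y=-1$, $1$ and $\frac{n-2}2$. Thus $d=1$ and $\bar y=\frac{n-2}6$. Conversely, these data define T-del Pezzo surfaces. Indeed, one fixed point has the cone spanned by $(n,1)$ and $(4-n,-1)$, of type $(2,1)$, and all the others are Gorenstein.

\emph{Case 2: $X$ is Gorenstein.} Put $t=1+y$ and $t_1=1+y_1\in\mb{Z}$. If $\phi_i$ breaks, put $h_i=\min(t/n_i,1)$ and $n'_i=t_1>n_i$. Otherwise put $h_i=t/n_i$ and $n'_i=n_i$; then $n_i$ divides $t_1$, since $\phi_i(y_1)\in\mb{Z}$. We have $w=h_1+h_2+h_3-t$.

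If $t_1=2$, then the triple is $(2,2,2)$ and $w=t/2$, so $d=2$ and $\bar y=\frac13$. If $t_1\geq3$, then $w(y_1)=0$, which means that $\sum1/n'_i=1$. Hence $(n'_i)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ up to order, and $(n_i)$ is obtained by lowering some of its largest entries to values at least $2$. Now $w=\sum(h_i-t/n'_i)$. The region under the $i$-th summand is a triangle of area $(n'_i-n_i)/2$, with vertices over $t=0,n_i,n'_i$. Therefore
\[
d=\sum_i(n'_i-n_i),\qquad\bar y=\frac1{3d}\sum_i\big((n'_i)^2-n_i^2\big)-1.
\]
The three triples $(n'_i)$ give three, five and four entries of the table. Together with the five entries found before, these are all the entries. Conversely, all fixed points of the surfaces defined by these data are Gorenstein quotient singularities, hence Du Val.
\end{proof}

\begin{corollary}\label{cor:DE}
The values $s$ of critical pairs with three multiple fibers are exactly those in Theorem \ref{thm:walls}(2). In particular, there are no such pairs if $d\geq5$.
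\end{corollary}

\begin{proof}
By Lemma \ref{lem:two}, the inequalities in Proposition \ref{prop:crit} follow from $k+s\bar y=0$. So for a surface with $\bar y=\gamma>0$, the values are $s=-k/\gamma$, where $k$ runs over the negative weights of $H^0(-mK_X)$. Write $k=j-m$ with $0\leq j<m$. By Lemma \ref{lem:bottom} and \eqref{eq:sections}, $H^0(-mK_X)_k$ is the space of sections of a line bundle on $\mb{P}^1$ of degree $\sum\lfloor j/n_i\rfloor-j$.
\end{proof}

\section{Walls corresponding to T-polygons}

\subsection{The weights of a polygon}

Write a T-polygon as $Q=\{y\in I,\ g_-(y)\leq x\leq g_+(y)\}$, and let $\mb{G}_m$ act on $X_Q$ so that the monomial $(x,y)$ has weight $y$. The data of Section \ref{sec:Gm} are
\[
\phi_0=1+g_-,\qquad\phi_\infty=1-g_+,\qquad\phi_p=0\ \text{ for }p\neq0,\infty.
\]
Conversely, if $(n_p,e_p)=(1,0)$ for all $p\neq0,\infty$, then these $\phi_p$ are linear, and a change of $\chi$ brings the data to this form.

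We have $w=g_+-g_-$. So $\av f$ is the mean of $f(y)$ on $Q$, and $\bar x=\frac12\av{g_-+g_+}$. Let $k\in mI$ be a positive integer with $k+s\bar y=0$. Since $x_-=\lceil mg_-(k/m)\rceil$ and $x_+=\lfloor mg_+(k/m)\rfloor$, the definitions give
\begin{equation}\label{eq:toricW}
H-W_0^{\min}=-s\bar x-x_-,\qquad H-W_\infty^{\min}=x_++s\bar x
\end{equation}
on $X_Q$. Adding a node over $p$ raises $W_p^{\min}$ by
\begin{equation}\label{eq:delta}
\delta=k+s\av{y_+}=s\eta,
\end{equation}
and $\delta\geq k\geq1$.

\begin{prop}\label{prop:nec}
Let $(X,cD)$ be a critical pair of weight $k>0$ with at most two multiple fibers. Then one can move the nodes of $X$ to obtain a toric surface $X_Q$ such that $(Q,k)$ is a wall datum with value $s$.
\end{prop}

\begin{proof}
Suppose first that $(n_p,e_p)=(1,0)$ for all but at most two points. Then $X=X_Q$ for some $Q$. The inequalities $W_p^{\min}\leq W_p\leq H$ and \eqref{eq:toricW} give $x_-\leq-s\bar x\leq x_+$, which implies \eqref{eq:main}.

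Otherwise, choose the coordinate on $\mb{P}^1$ so that $n_0\geq n_\infty$ and $n_p=1$ for $p\neq0,\infty$. The total number $r$ of nodes satisfies $r\geq1$ and $(n_\infty,r)\neq(1,1)$, since we are not in the first case. Move all the nodes to $\infty$. We get a T-polygon $Q$ with the vertex $(1/n_\infty,0)$, of type $(n_\infty,r)$. Its boundary meets the negative $x$-axis at $-1/n_0$, so $e(Q)=r$.

The space $H^0(-mK)_k$ stays non-zero, so $mQ$ has a lattice point at height $k$. With $W^{\min}$ computed on $X_Q$, and $W$ computed on $(X,D)$, we have
\[
W_0^{\min}\leq W_0\leq H,\qquad W_\infty^{\min}-r\delta\leq W_\infty\leq H.
\]
By \eqref{eq:toricW} and \eqref{eq:delta}, this gives \eqref{eq:main}.
\end{proof}

\begin{prop}\label{prop:suff}
Let $(Q,k)$ be a wall datum with value $s$. Let $X$ be obtained from $X_Q$ by moving $e(Q)$ nodes from $\infty$ to distinct points of $\mb{P}^1\setminus\{0,\infty\}$. Then $(X,cD)$ is critical for a general $D\in|-mK_X|$ of weight $k$.
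\end{prop}

\begin{proof}
Put $\ell=x_+-x_-$. A general $\xi\in H^0(-mK_X)_k$ has the least allowed order at $0$, at $\infty$ and at the nodes, and it has $\ell$ further simple zeros. Apart from zeros, the list of the numbers $W_p$ thus consists of $W_0$, $W_\infty$, the number $\delta$ repeated $e(Q)$ times, and the number $1$ repeated $\ell$ times. They are non-negative and have sum $2H$.

We have $W_0,W_\infty\leq H$ by \eqref{eq:main}, \eqref{eq:toricW} and \eqref{eq:delta}. A number which occurs twice in the list is at most $H$. If $e(Q)=1$, then $n_0\geq n_\infty\geq2$ by the definition of $e(Q)$, so $\delta<H$ by Lemma \ref{lem:two}.

It remains to show that $H\geq1$ when $\ell=1$. It suffices to find a second member of the list which is at least $1$. If $X$ has a node over $p$, then $W_p\geq\delta\geq1$, by \eqref{eq:jensen} applied to the convex function $\phi_p-y_+$. If $n_p\geq2$, then $W_p\geq(m+s)/2\geq1$.

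If there are neither nodes nor multiple fibers, then $w=2-ay$ with $a\in\mb{Z}$, and $\ell=mw(k/m)=2m-ak$. So $a$ is odd. If $|a|\geq3$, then $w$ vanishes at an end of $I$, and this gives a $\frac1{|a|}(1,1)$-singularity, which is not a T-singularity. Hence $X_Q$ is $\mb{P}^2$ or $\mb{F}_1$. The first has $\bar y=0$. The second has $w\geq1$, so that $\ell\geq m\geq2$. Thus this case does not occur, and Proposition \ref{prop:crit} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:walls}}

\begin{proof}
By Corollary \ref{cor:wall}, the walls are given by the critical pairs. Those with three multiple fibers give the values in (2), by Corollary \ref{cor:DE}. For the others we may assume that $k>0$, by inverting the action. They give exactly the values in (1), by Propositions \ref{prop:nec} and \ref{prop:suff}.
\end{proof}

For $d=8$, the proof also shows that a wall datum $(Q,k)$ gives a wall of the component to which $X_Q$ belongs. We now make the list of wall data effective.

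\begin{prop}\label{prop:finite}
Put $m'=3$ if $(d,m)=(1,2)$, and $m'=m$ otherwise. Let $(Q,k)$ be a wall datum. If $e(Q)>0$, then the vertex on the positive $x$-axis has type $(n,e)$ with $ne\leq4m'$. In all cases, every other vertex has index at most $m'$. Consequently, the values of all wall data are found by a finite enumeration.
\end{prop}

\begin{proof}
The other vertices give singularities of the surface in Proposition \ref{prop:suff}, so Proposition \ref{prop:index} bounds their indices. A vertex of index $n$ is $1/n$ times a primitive lattice vector. Hence both ends of $I$ have absolute value at least $1/m'$. By concavity, the slope of $w$ drops at $0$ by at most $2m'w(0)$. If $e(Q)>0$, then $w(0)\leq2/n$, and so $e\leq4m'/n$.

The triangle spanned by $0$ and two vertices has area at most $d/2$. So the primitive vectors along the vertices have pairwise determinants at most $d(4m')^2$ in absolute value. This leaves finitely many polygons up to $\GL_2(\mb{Z})$.

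Fix one of them. Definition \ref{def:datum} is invariant under the shear $(x,y)\mapsto(x+y,y)$. If $e(Q)>0$, the positive $x$-axis passes through a vertex, so there are finitely many choices of coordinates up to shear, and finitely many $k$. If $e(Q)=0$, then \eqref{eq:main} says that the point $-s(\bar x,\bar y)$ is a lattice point of $mQ$, or the transverse intersection of the ray $-\mb{R}_{>0}(\bar x,\bar y)$ with a segment joining two lattice points of $mQ$. Each such point gives a wall datum in suitable coordinates.
\end{proof}

\begin{remark}
The pentagon with vertices $(1,0),(0,1),(-1,0),(-1,-1),(0,-1)$ has degree $5$ and barycenter $-\frac2{15}(1,1)$. For $m=2$, the lattice points and segments just described meet the positive diagonal at $(z,z)$ with $z=1,\frac23,\frac12,\frac13$. This gives $c=\frac2{19},\frac17,\frac4{23},\frac29$. These are the four walls found in \cite[Section 4.2]{Zha22} for the surface with two $A_1$-singularities.
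\end{remark}

\section{Divisorial walls for quintic pairs}

In this section $d=5$, and we omit the indices $d,m$. Let $\mtc{P}^{\rm klt}\subseteq\mtc{P}$ be the open substack where $(X,\frac1mD)$ is klt.

\subsection{The criterion for divisorial walls}

\begin{lemma}\label{lem:big}
The complement of $\mtc{P}^{\rm klt}$ in $\mtc{M}^K(c)$ has codimension at least two. If $c$ is not a wall, then the coarse space $V(c)$ of $\mtc{P}^{\rm klt}\cap\mtc{M}^K(c)$ is an open subset of $\ove{M}^K(c)$ whose complement has codimension at least two. It is also an open subset of $\ove{M}^K(c')$ for every $c'>c$.
\end{lemma}

\begin{proof}
The singular surfaces form a proper closed substack of $\mtc{S}_5$. On each surface occurring in $\mtc{M}^K(c)$, a general curve gives a point of $\mtc{P}^{\rm klt}$, by Theorem \ref{thm:surfaces}. On $\Sigma_5$, the members of the very ample series $|-mK|$ which are worse than nodal have codimension at least two. This proves the first claim.

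If $c$ is not a wall, then by Lemma \ref{lem:interp} the pairs in $\mtc{P}^{\rm klt}\cap\mtc{M}^K(c)$ are K-stable for all coefficients $c'\geq c$. A K-stable pair has finite automorphism group and is the only point in its fiber over the good moduli space \cite{BX19}. So $V(c)$ is open in each $\ove{M}^K(c')$. A prime divisor of the normal variety $\ove{M}^K(c)$ is Cartier at its generic point, so its preimage in $\mtc{M}^K(c)$ contains a divisor. Hence it meets $V(c)$.
\end{proof}

\begin{prop}\label{prop:codim}
Let $c$ be a wall. The codimension of $\mtc{M}^K(c)\setminus\mtc{M}^K(c-\varepsilon)$ in $\mtc{M}^K(c)$ is the minimum of $\nu(Q,k)$ over the wall data of degree $5$ and value $s$.
\end{prop}

\begin{proof}
The minimal resolution of a surface in $\mtc{S}_5$ is a non-trivial blow-up of a Hirzebruch surface. A non-trivial $\SL_2$-action on a Hirzebruch surface has no fixed point, so $\SL_2$ acts trivially on our surfaces. Hence, in a chart $[U/G]$ of Theorem \ref{thm:ADL}, the identity component of $G$ is a torus. The scheme $U$ is smooth.

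Consider a critical pair of weight $k>0$ in $U$. By \eqref{eq:betaT}, the divisor with $(\mu,b)=(0,-1)$ has $\beta_s=k+s\bar y$, which becomes negative when $c$ decreases. The associated degeneration keeps the terms of highest weight, so it contracts the tangent directions of negative weight. By the Hilbert--Mumford criterion, the complement of $\mtc{M}^K(c-\varepsilon)$ in $U$ is a finite union of the corresponding attracting loci. At the critical pair, the codimension of the attracting locus is the number of positive weights on the tangent space of $U$. Since $\mb{G}_m$ acts trivially on the Lie algebra of $G$, this number is
\[
\dim H^0(-mK_X)_{>k}+\dim T^1(X)_{>0}-\dim H^0(T_X)_{>0},
\]
where $T^1(X)$ is the space of first order $\mb{Q}$-Gorenstein deformations.

This expression is the rank of the positive weight part of the tangent complex of the smooth stack $\mtc{P}$. So it is constant in connected equivariant families, and in particular when nodes are moved. By Corollary \ref{cor:DE} and Propositions \ref{prop:nec} and \ref{prop:suff}, it remains to check that it equals $\nu(Q,k)$ on $X_Q$.

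The first term counts the lattice points of $mQ$ with $y>k$. Since $T_{X_Q}$ is the reflexive hull of $\Omega^1(-K)$, toric Bott vanishing \cite{Fuj07} gives $H^1(T_{X_Q})=0$. So $T^1(X_Q)$ is the sum of the local spaces in \eqref{eq:versal}. At a vertex $u$ of type $(n,e)$, the function $z_3^n$ is the monomial with exponent $-nu$, so the direction $t_i$ has character $inu$. Thus a vertex with $y>0$ contributes $e$, or $e-1$ if it is a lattice point. The non-zero characters of $H^0(T_{X_Q})$ are the Demazure roots, which are the lattice points in the relative interiors of the edges of $Q$. Every non-zero lattice point of $Q$ is a root or a vertex, and the formula follows.
\end{proof}

\subsection{Counting the boundary divisors}

A \emph{Wahl chain} of index $n$ is a sequence $\mathbf b=(b_1,\dots,b_l)$ such that the minimal resolution of a Wahl singularity of index $n$ is a chain of curves with self-intersections $-b_i$. It satisfies $\sum b_i=3l+1$, and the resolution lowers $K^2$ by $l$ (cf. \cite{KSB88,UZ25}).

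\begin{defn}\label{def:chain}
A \emph{marked chain} of index $n\geq2$ is a pair $(\mathbf b,\mathbf a)$ of integer sequences of the same length, taken up to simultaneous reversal, such that:
\begin{enumerate}[(i)]
\item $\mathbf b$ is a Wahl chain of index $n$, and $a_i\leq b_i$ for all $i$;
\item $\mathbf a$ is obtained from one of $(-1)$, $(0)$, $(2,0)$, $(0,2)$, $(0,4,0)$ by a sequence, possibly empty, of moves $(\dots,i,j,\dots)\mapsto(\dots,i+1,1,j+1,\dots)$.
\end{enumerate}
We denote their number by $N_n$.
\end{defn}

Table \ref{tab:chains} lists the marked chains for $n\leq6$. It shows that $N_2,\dots,N_6$ are $2,2,1,4,1$. For each $n\geq4$, the sequences $\mathbf b=(n+2,2,\dots,2)$ and $\mathbf a=(n-1,1,2,\dots,2,1)$, of length $n-1$, show that $N_n\geq1$.

\begin{table}[ht]
\centering
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$n$&$\mathbf b$&$\mathbf a$\\ \hline
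$2$&$(4)$&$(-1)$, $(0)$\\ \hline
$3$&$(5,2)$&$(2,0)$, $(0,2)$\\ \hline
$4$&$(6,2,2)$&$(3,1,1)$\\ \hline
$5$&$(7,2,2,2)$&$(4,1,2,1)$, $(3,2,1,2)$\\ \hline
$5$&$(3,5,2)$&$(3,1,1)$, $(0,4,0)$\\ \hline
$6$&$(8,2,2,2,2)$&$(5,1,2,2,1)$\\ \hline
\end{tabular}
\medskip
\caption{Marked chains of index at most six}\label{tab:chains}
\end{table}

\begin{prop}\label{prop:count}
Consider the locus in $\mtc{S}_5$ of surfaces whose only singular point is a Wahl singularity of index $n$. It has exactly $N_n$ irreducible components.
\end{prop}

\begin{proof}
Let $X$ be such a surface, and let $\pi\colon Y\to X$ be its minimal resolution, with exceptional chain $C$ of type $\mathbf b$. A general $B\in|-K_X|$ is log canonical, by Theorem \ref{thm:T}(2). A singular point of $B$ in the smooth locus of $X$ would be an lc center, and also a base point of $|-K_X|$ by Bertini's theorem. By Lemma \ref{lem:lift}, there is no such point.

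Write $\pi^*(K_X+B)=K_Y+B_Y$. The curves in $C$ have negative discrepancy, so $B_Y$ is a connected nodal anticanonical curve which properly contains $C$. By adjunction it is a cycle of smooth rational curves. By the previous paragraph, $M=B_Y-C$ is irreducible. From $B_Y^2=5-l$, $C^2=-l-3$ and $M\cdot C=2$, we get $M^2=4$.

Since $Y$ is rational, $|M|$ is base point free of dimension $5$. So it maps $Y$ birationally onto a surface of minimal degree in $\mb{P}^5$. The map factors through the minimal resolution $Z$ of that surface, and $Y\to Z$ is an isomorphism near $M$. The image of $B_Y$ is an anticanonical cycle $M+F$ on $Z$. The classification of surfaces of minimal degree leaves four cases:
\begin{itemize}
\item $Z=\mb{P}^2$, and $F$ is a line;
\item $Z=\mb{P}^1\times\mb{P}^1$, and $F$ is a ruling;
\item $Z=\mb{F}_2$, and $F$ is the negative section together with one fiber;
\item $Z=\mb{F}_4$, and $F$ is the negative section together with two fibers.
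\end{itemize}
The negatives of the self-intersections in $F$ are the starting sequences of Definition \ref{def:chain}.

The morphism $Y\to Z$ blows up nodes and smooth points of the cycle, away from $M$. We perform the blow-ups of nodes first, and obtain a surface $Z'$ with a chain $F'$ of self-intersections $-a_i$. Then $Y$ is the blow-up of $b_i-a_i$ smooth points of the cycle on the $i$-th component of $F'$, for each $i$. These points are distinct, because $-K_X$ is ample. This attaches a marked chain to $X$. It does not depend on $B$, since $M\sim-K_Y-C$.

In an equisingular deformation of $X$, the chain $C$ and the contracted $(-1)$-curves deform with $Y$, so the marked chain is locally constant. The sequence $\mathbf a$ determines $(Z',F')$, because one recovers the starting sequence by contracting the interior $(-1)$-curves of the chain. So the surfaces with a given marked chain are parameterized by an open subset of an irreducible space of configurations of points.

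It remains to see that this open set is non-empty. Complete $F$ to a cycle by a general $M\in|-K_Z-F|$, and choose very general points. Suppose that a curve on $Y$ is disjoint from the cycle. No curve on $Z'$ is disjoint from the cycle, so this curve meets an exceptional curve of $Y\to Z'$. Its class restricts trivially to the cycle. But moving the corresponding point changes this restriction in $\operatorname{Pic}^0(B_Y)=\mb{G}_m$. As there are countably many classes, such a curve does not exist for very general points. Contracting $C$ now gives a surface of degree $5$ whose anticanonical class is ample by Nakai's criterion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quintic}}

We use the T-polygons of degree $5$ in Table \ref{tab:polygons}. Each of them has a single vertex $(0,1/n)$ with $y>0$, whose type is given in the third column. Each satisfies
\[
0\leq-\bar x\leq e(Q)|\bar y|\leq e(Q)\eta.
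\]
For $1\leq k\leq m/n$ we have $x_-\leq0\leq x_+$. Hence $(Q_i,k)$ is a wall datum for all such $k$.

\begin{table}[ht]
\centering
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
&vertices&top vertex&$e(Q)$&$(-\bar x,-\bar y)$\\ \hline
$Q_1$&$(0,1),(1,0),(-1,-1),(-2,-1)$&$(1,2)$&$3$&$(\frac25,\frac2{15})$\\ \hline
$Q_2$&$(0,\frac12),(1,0),(-1,-1),(-3,-1)$&$(2,1)$&$4$&$(\frac45,\frac{11}{30})$\\ \hline
$Q_3$&$(0,\frac12),(1,0),(-5,-2)$&$(2,1)$&$5$&$(\frac43,\frac12)$\\ \hline
$Q_4$&$(0,\frac13),(1,0),(1,-1),(-2,-1)$&$(3,1)$&$3$&$(\frac2{15},\frac{22}{45})$\\ \hline
$Q_5$&$(0,\frac13),(1,0),(-5,-3)$&$(3,1)$&$5$&$(\frac43,\frac89)$\\ \hline
$Q_6$&$(0,\frac12),(\frac13,0),(-3,-10)$&$(2,5)$&$1$&$(\frac89,\frac{19}6)$\\ \hline
\end{tabular}
\medskip
\caption{Six T-polygons of degree five}\label{tab:polygons}
\end{table}

\begin{proof}
By Theorem \ref{thm:T}(1), every singular surface in $\mtc{S}_5$ deforms to a surface with a single singular point, which is an $A_1$-singularity or a Wahl singularity. These singularities have one-dimensional deformation spaces, so the singular surfaces form a divisor in $\mtc{S}_5$. There is a unique quintic surface $X_1$ whose only singularity is one $A_1$-point (cf. \cite[Section 2.4]{Zha22}). It is obtained from $X_{Q_1}$ by separating the three nodes.

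(1) Suppose that $\mtc{M}^K(c)$ contains a pair with a singular surface. By openness, it contains a pair on $X_1$ or on a surface with a Wahl singularity. On $X_1$, the divisor with $(\mu,b)=(0,-1)$ has $A=1$ and $S-A=\frac2{15}$, so \eqref{eq:beta} gives $s\leq\frac{15m}2$. In the Wahl case, \eqref{eq:beta} and \eqref{eq:SA} give $s\leq m/(\frac23\sqrt5-1)<\frac{15m}2$.

Thus only $\Sigma_5$ occurs for $c<\frac2{17m}$. There are no walls in this range, by Corollary \ref{cor:wall}, because $\Aut(\Sigma_5)=\mathfrak{S}_5$ is finite. The surface $\Sigma_5$ is uniformly K-stable (cf. \cite{ACC23}), so each pair on it is K-stable for small $c$. This identifies the moduli space. Finally, $(Q_1,m)$ is a wall datum with value $\frac{15m}2$.

(2) The map is a birational contraction by Lemma \ref{lem:big}. By the same lemma, it contracts a divisor if and only if some prime divisor of $\mtc{M}^K(c+\varepsilon)$ does not meet $\mtc{M}^K(c-\varepsilon)$. Every prime divisor of $\mtc{M}^K(c)$ meets $\mtc{P}^{\rm klt}$, and hence meets $\mtc{M}^K(c+\varepsilon)$ by Lemma \ref{lem:interp}. The criterion now follows from Proposition \ref{prop:codim}.

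(3) By Lemmas \ref{lem:interp} and \ref{lem:big}, we may compute the class group on the coarse space of $\mtc{P}^{\rm klt}$. The locus where $X=\Sigma_5$ is an open subset of $|-mK_{\Sigma_5}|/\mathfrak{S}_5$ whose complement has codimension at least two. Its class group has rank one, and its units are constant. So the required rank is one more than the number of prime divisors parameterizing singular surfaces. By Theorem \ref{thm:surfaces}, these divisors correspond to $X_1$ and to the families of Proposition \ref{prop:count} with $n\leq m$. There are $1+N_2+\cdots+N_m$ of them.

(4) For $i\leq5$ and $k=\lfloor m/n\rfloor\geq1$, the polygon $mQ_i$ has no lattice points with $y>k$. Hence $\nu(Q_1,k)=0-1+2=1$, and $\nu(Q_i,k)=0-0+1=1$ for $2\leq i\leq5$. These wall data have the stated values. Each divisorial wall raises the rank of the class group. So by (1) and (3), there are at most three divisorial walls for $m=2$, and at most five for $m=3$. The listed values account for all of them.
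\end{proof}

\subsection{Further discussion}

\begin{remark}\label{rem:compare}
For $m=2$, the wall datum $(Q_6,1)$ has value $\frac6{19}$ and gives the wall $c=\frac{19}{44}$. This is larger than $\frac{11}{28}$, the last wall listed in the arXiv version of \cite{Zha22}. The surface of the critical pair is a partial smoothing of $\mb{P}(1,9,20)$, with one singular point, of type $\frac1{20}(1,9)$. It is not among the surfaces listed there. One can see independently that it must occur. By the smooth divisor theorem of Alexeev and Nikulin \cite{AN06}, every log del Pezzo surface of index two has a smooth curve in $|-2K|$ which avoids its singular points, and Lemma \ref{lem:interp} applies to this curve.
\end{remark}

\begin{remark}
In the proof of Theorem \ref{thm:walls}, the assumption $m\geq2$ is used only to show that $H\geq1$ when $x_+=x_-+1$. This inequality is necessary for any $m$, because in that case some $W_p$ exceeds $W_p^{\min}$ by one. So Theorem \ref{thm:walls} also holds for $m=1$, provided that one requires $\av w\leq2$ of the wall data with $x_+=x_-+1$.
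\end{remark}

Finally, a wall datum for $m$ is also a wall datum for $m+1$, since $mQ\subseteq(m+1)Q$. Thus for $d\geq5$ the sets of walls, written in the variable $s$, increase with $m$. In particular, each wall $c$ for genus six curves gives the wall $c/(1+(m-2)c)$ for curves in $|-mK_{\Sigma_5}|$, for every $m\geq2$.

\end{document}
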